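\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Simple connectivity of finite orthogonal geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gramlich and Van Maldeghem proved that certain intransitive geometries of nondegenerate subspaces of an orthogonal space over $\F_q$, $q\ge 9$ odd, are simply connected. We treat every odd $q$ and every choice of isometry classes of subspaces. The least rank that forces simple connectivity is three for $q\ge 11$, four for $q=7,9$, five for $q=5$, and seven for $q=3$. We also decide exactly which of the original geometries are simply connected, and we deduce amalgam presentations of the orthogonal groups.
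\end{abstract}

\section{Introduction}

Phan's presentation \cite{Phan} of the finite unitary groups rests on the simple connectivity of the geometry of nondegenerate subspaces of a unitary space, see Bennett and Shpectorov \cite{BS}. For a nondegenerate orthogonal space $V$ of dimension $n$ over $\F_q$, $q$ odd, there are two isometry classes of nondegenerate subspaces in each of the dimensions $1,\ldots,n-1$. Every set $\T$ of such classes gives a geometry $\G(V,\T)$, whose rank is the number of dimensions occurring in $\T$. Small sets $\T$ yield small amalgams, but they make simple connectivity hard to prove.

The geometry of all nondegenerate subspaces is simply connected for $n\ge4$ and $q\ge7$ by Altmann and Gramlich \cite{AG}. It is Cohen--Macaulay for $q>2^{n-1}$ by Devillers, Gramlich and M\"uhlherr \cite{DGM}. Gramlich and Van Maldeghem \cite{GVM} extended Tits' lemma to intransitive geometries (see \cite{GHPV} for a further extension) and applied it to geometries that we shall call \emph{elliptic}. Here $\T$ consists of both classes of points, the elliptic lines, and
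\begin{itemize}
\item for $n=4$, both classes of planes;
\item for $n\ge5$, classes of dimension at least three, among them a class of planes and the positive four-dimensional subspaces.
\end{itemize}
They obtained simple connectivity for $q\ge9$, with $V$ negative if $n=4$ \cite[Theorems 4.16, 4.18, 4.21]{GVM}.

Roberts \cite{Rob} studied certain flag-transitive geometries of rank at least four. Hoffman and Roberts \cite{HR} considered the geometry of subspaces of square determinant, for $V$ of square determinant and $q\equiv1\bmod4$. They proved it simply connected if $n\ge5$ and $q\ge9$, or if $n=4$ and
\[ q\notin\{5,9,13,17,25,29,37,41,53,73\}, \]
and they left open whether these ten values are genuine exceptions.

Our main result makes no assumption on $V$ or on the choice of classes, and it is sharp for each odd $q$. Put
\[ r(3)=7,\qquad r(5)=5,\qquad r(7)=r(9)=4,\qquad r(q)=3\ \text{ for } q\ge11. \]

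\begin{theorem}\label{main}
Let $q$ be odd. Every geometry $\G(V,\T)$ over $\F_q$ of rank at least $r(q)$ is simply connected. For each $q$ some connected flag-transitive geometry $\G(V,\T)$ of rank $r(q)-1$ is not simply connected.
\end{theorem}

For the geometries of \cite{GVM} we give the complete answer.

\begin{theorem}\label{ell}
Let $q$ be odd. An elliptic geometry fails to be simply connected if and only if $q=3$ and either $n=4$, or $n=5$ and the negative four-dimensional subspaces do not belong to the geometry.
\end{theorem}

Of the ten values in \cite{HR}, exactly $5$ and $9$ turn out to be exceptions. For $q\ge11$ and $n\ge4$, the group $\SO(V)$ is the universal completion of the amalgam of rank two parabolics of \emph{any} maximal flag of nondegenerate subspaces (Corollary \ref{amalgam}). We do not list all simply connected geometries of rank less than $r(q)$.

The main work is in dimension four (Section \ref{four}). For a positive form we show that the fundamental group gives a central extension of $\PSL_2(q)$. For a negative form we compare an additive and a multiplicative subgroup of $\F_q$ attached to a tangent plane. Section \ref{higher} passes to higher dimensions, and the appendix contains the geometries that are not simply connected. No computer calculation is used.

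\section{Preliminaries}

\subsection{Orthogonal spaces and their geometries}

Let $q$ be a power of the odd prime $p$, let $\chi$ be the quadratic character of $\F_q$, and write $Q(v)=(v,v)$. Subspaces of dimension $1,2,3,4$ are \emph{points, lines, planes, solids}. A \emph{unit} point is spanned by a vector $v$ with $Q(v)=1$. We often name a point by a spanning vector.

The \emph{class} of a nondegenerate subspace $U$ is $(\dim U,\chi(\det U))$. A nondegenerate line $l$ has \emph{sign} $\varepsilon=\chi(-\det l)$. It is \emph{hyperbolic} if $\varepsilon=1$ and \emph{elliptic} otherwise. It has $(q-\varepsilon)/2$ points of each class, and the cyclic group $\SO(l)$ of order $q-\varepsilon$ is regular on its unit vectors. A nondegenerate solid is \emph{positive} if its determinant is a square and \emph{negative} otherwise.

\begin{definition}[Orthogonal geometry]
The geometry $\G=\G(V,\T)$ consists of the proper nonzero nondegenerate subspaces with class in $\T$. We identify it with its complex of flags. A dimension is {\bf full} if both its classes lie in $\T$. It is {\bf inner} if it lies strictly between the least and the greatest dimension in $\T$.

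If $b_1,\ldots,b_n$ is an orthogonal basis with $Q(b_i)=a_i$, then $\G[a_1,\ldots,a_n]$ is the geometry given by the classes of $\gen{b_1,\ldots,b_i}$, $1\le i<n$. By Witt's theorem it is flag-transitive.
\end{definition}

Scaling the form and applying $U\mapsto U^\perp$ permute these geometries. For any proper nonzero nondegenerate $U$, the \emph{link} of $U$ consists of the elements of $\G$ properly contained in $U$ or properly containing $U$. It is the join of a \emph{lower factor}, which is an orthogonal geometry in $U$, and an \emph{upper factor}, which is isomorphic to one in $U^\perp$. Either factor may be empty. The join of two nonempty complexes is connected, and it is simply connected if one of them is connected.

\subsection{Adding a class}

The following two lemmas are standard, compare \cite{DGM} and \cite[Section 4.1]{GVM}.

\begin{lemma}\label{add}
Let $\G'$ arise from $\G$ by adding one class. If the links of the new elements are connected, then $\G$ is connected if and only if $\G'$ is, and in that case $\pi_1(\G)\to\pi_1(\G')$ is onto, with kernel normally generated by the cycles in these links. In particular, if the links are simply connected, then $\G$ is simply connected if and only if $\G'$ is.
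\end{lemma}

\begin{proof}
No two new elements are incident, so $\G'$ arises by attaching a cone over each link. Apply van Kampen's theorem.
\end{proof}

\begin{lemma}\label{pl}
Suppose $\G$ has points and lines, and let $\Pl(U)$ be the incidence graph of those contained in $U$. If $\Pl(V)$ and all $\Pl(U)$, $U\in\G$, are connected, then $\G$ is connected and $\pi_1(\G)$ is the quotient of $\pi_1(\Pl(V))$ by the cycles in the graphs $\Pl(U)$, $U\in\G$.
\end{lemma}

\begin{proof}
Add the other classes by increasing dimension, using Lemma \ref{add} and induction on the rank.
\end{proof}

We write paths in such graphs as sequences of successively collinear points. A cycle is \emph{null} if it is null-homotopic. Let $\E(U)$ be the incidence graph of all nonsingular points and all elliptic lines in $U$. The next proof follows \cite[Lemmas 4.14, 4.15]{GVM}, adjusted to cover every odd $q$.

\begin{lemma}\label{E}
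For $n\ge3$ the graph $\E(V)$ is connected. For $n\ge4$ its fundamental group is normally generated by cycles lying in nondegenerate solids.
\end{lemma}

\begin{proof}
Let $x$ be a nonsingular point off an elliptic line $l$. If $\gen{x,l}$ is degenerate, all its lines missing the radical are elliptic. Otherwise $x$ is on at least $(q-1)/2$ elliptic lines of this plane. So $x$ is collinear with a point of $l$. Hence the collinearity graph has diameter at most two, and its cycles decompose into triangles and quadrangles.

Now kill the cycles in nondegenerate solids. This kills all triangles. Let $a,b,c,d$ be a quadrangle, $l=ab$ and $l'=cd$. If $l$ meets $l'$, it decomposes into triangles. So assume that $U=l+l'$ is a solid with radical $R\ne0$. It suffices to show that the bipartite graph of collinear pairs in $l\times l'$ is connected, since two adjacent edges of that graph differ by a triangle.

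If $\dim R=2$, this graph is $K_{q+1,q+1}$ minus a perfect matching. If $\dim R=1$, the images of $l,l'$ in the nondegenerate plane $U/R$ meet in one point, the image of $y\in l$ and of $z\in l'$. Then $y$ is collinear with all of $l'\setminus\{z\}$, and $z$ with all of $l\setminus\{y\}$. There are $(q+1)/2\ge2$ points of $l$ whose image is on $(q+1)/2$ elliptic lines. One of them differs from $y$, and it is collinear with a point of $l'\setminus\{z\}$.
\end{proof}

\subsection{Connectivity}

\begin{lemma}\label{full}
If two consecutive dimensions are full, then $\G$ is connected. If four consecutive dimensions are full, then $\G$ is simply connected.
\end{lemma}

\begin{proof}
For the geometry of all nondegenerate subspaces, apply Lemmas \ref{pl} and \ref{E} and add the hyperbolic lines last. In general, add the missing classes one at a time. Each link has a factor containing the given full dimensions, so induction on $n$ and Lemma \ref{add} apply.
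\end{proof}

We call $\G[1,1,1]$ over $\F_5$, with any scaling of the form, \emph{exceptional}.

\begin{proposition}\label{conn}
A geometry of rank at least four is connected. For $q\ge5$, a geometry of rank at least two is connected unless it is exceptional.
\end{proposition}

\begin{proof}
Links in inner dimensions are joins of nonempty complexes. By Lemma \ref{add} we may always assume that the inner dimensions are full. The first claim now follows from Lemma \ref{full}.

Let $q\ge5$ and $n=3$, with one class of points and one of lines. Let $\varepsilon_1$ be the sign of the lines and $\varepsilon_2$ the sign of $x^\perp$ for a point $x$. The graph $\G$ is biregular with degrees $d_i=(q-\varepsilon_i)/2$. If it is disconnected, its incidence matrix has the singular value $\sqrt{d_1d_2}$ twice. This matrix is a submatrix of the incidence matrix of the projective plane, whose second singular value is $\sqrt q$. Hence $d_1d_2\le q$, which forces $q=5$ and $\varepsilon_1=\varepsilon_2=1$, the exceptional case. With three or four classes, $\G$ contains a nonexceptional geometry of this kind and so is connected.

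For $n\ge4$ use induction and add the missing classes one at a time, always filling the inner dimensions first. All links have rank at least two. An exceptional link can occur only if $|\T|=2$ and the new element is a plane or has codimension three. In that case we first add the other class of the same dimension, whose link is not exceptional. We reach the geometry of all nondegenerate subspaces, and Lemma \ref{add} applies.
\end{proof}

\section{Geometries in dimension four}\label{four}

\subsection{Isosceles triangles}

For $\eta=\pm1$ put $Z_\eta=\{z\in\F_q:\chi(z)=1,\ \chi(z-1)=\eta\}$. The sizes of these sets are the classical cyclotomic numbers of order two. Both equal $(q-3)/4$ if $q\equiv3\bmod4$. Otherwise $|Z_1|=(q-5)/4$ and $|Z_{-1}|=(q-1)/4$.

Fix $c\ne0,\pm1$ and put $\varepsilon=\chi(c^2-1)$ and $\kappa=c^{-2}-1$. Three unit vectors with mutual products $c,c,y$ have Gram determinant
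\[ \Delta(y)=(1-y)(1+y-2c^2). \]
Call $y$ \emph{$\eta$-admissible} if $\chi(y^2-1)=\varepsilon$ and $\chi(\Delta(y))=\eta$. This says that all sides of the triangle have sign $\varepsilon$ and that its plane has class $(3,\eta)$.

\begin{lemma}\label{iso}
The equation $(1-y)(z+\kappa)=2\kappa$ defines a bijection between the $\eta$-admissible $y$ and the elements $z\in Z_\eta\setminus\{-\kappa\}$. If $\varepsilon=-1$, then $-\kappa\notin Z_\eta$.
\end{lemma}

\begin{proof}
We have $z=\kappa(1+y)/(1-y)$ and $z-1=\Delta(y)/(c(1-y))^2$, while $\chi(-\kappa)=\varepsilon$.
\end{proof}

\subsection{Positive form in dimension four}\label{pos}

Let $q\ge5$, let $V$ be the space of $2\times2$ matrices with $Q=\det$, and let $\G$ have one class in each dimension. The nonsingular points are the elements of $G=\PGL_2(q)$, and the two classes are the cosets of $S=\PSL_2(q)$. After left multiplication by a matrix we may assume that the planes of $\G$ are the $g^\perp$, $g\in S$. The group $S$ acts on $\G$ by left multiplication, regularly on the points and on the planes.

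The plane $\Pi=1^\perp$ consists of the matrices of trace zero. The points of $\G$ in $\Pi$ form a conjugacy class $C$ of involutions of $G$, on which $S$ is transitive. Let $\varepsilon$ be the sign of the lines of $\G$ and put $m=(q-\varepsilon)/2$. A line $l\subset\Pi$ of $\G$ consists of the matrices anticommuting with its pole $l^\perp\cap\Pi$. Thus $i,j,k\in l$ implies $ijk\in l$, and $l\cap C$ is the set of reflections of a dihedral group of order $2m$. We turn this form of the three reflections theorem into a presentation:
\[ K=\gen{\,t_i\ (i\in C)\mid t_i^2=1,\ \ t_it_jt_k=t_{ijk}\text{ for $i,j,k$ on a line of $\G$}\,}. \]
The homomorphism $t_i\mapsto i$ maps the subgroup $K^+$ of words of even length onto $S$.

\begin{lemma}\label{K}
If $K^+\to S$ is injective, then $\G$ is simply connected.
\end{lemma}

\begin{proof}
Let $\tilde S$ be the group of all lifts of elements of $S$ to the universal cover $\tilde\G$. It is regular on the points and on the planes of $\tilde\G$, and the kernel of $\tilde S\to S$ is $\pi_1(\G)$. Fix a lift $\tilde\Pi$ of $\Pi$ and denote lifts to its residue by a tilde.

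Let $s_{i,j}\in\tilde S$ map $\tilde\jmath$ to $\tilde\imath$. It lies over $ij$, and $s_{i,j}s_{j,k}=s_{i,k}$. If $i,j,k$ are on a line $l$, then $ij$ stabilizes $l$, so $s_{i,j}$ stabilizes $\tilde l$. Hence $s_{i,j}=s_{ijk,k}$. By Reidemeister--Schreier, these two families of relations present $K^+$ on the generators $t_it_j$. So $K^+\to S$ factors through a homomorphism $K^+\to\tilde S$.

The planes meeting $\tilde\Pi$ in a point are the $s_{i,j}\tilde\Pi$, and the point-plane graph of $\tilde\G$ is connected. Hence $K^+\to\tilde S$ is onto, and the claim follows.
\end{proof}

\begin{lemma}\label{clique}
Suppose some set $Y\subseteq C$ of pairwise collinear points generates a group containing $S$. If $q=9$, suppose also $C\not\subseteq S$. Then $K^+\to S$ is injective.
\end{lemma}

\begin{proof}
Each $g\in G$ induces an automorphism $\alpha_g:t_i\mapsto t_{gig^{-1}}$ of $K$. Put $H=\gen{t_i:i\in Y}$. For $i,j\in Y$ we have $t_jt_it_j=t_{jij}$, so on $H$ the map $\alpha_j$ is conjugation by $t_j$. Thus $H$ is invariant under $\gen Y$, which is transitive on $C$. Therefore $H=K$. It follows that conjugation by any element of $K$ equals $\alpha_g$, where $g$ is its image in $G$. So the kernel $N$ of $K^+\to S$ is central in $K$.

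The derived group $D$ of $K^+$ is normal in $K$ and maps onto $S$. Hence it is transitive on the $t_i$, and each $t_it_j=(t_idt_i)d^{-1}$ lies in $D$. So $K^+$ is perfect and $N$ is a quotient of the Schur multiplier of $S$. The multiplier has order $2$ for $q\ne9$. For $q=9$ it has order $6$, and $G\setminus S$ inverts its subgroup of order $3$ (\cite[V.25.7]{Hup}, \cite{Atlas}). So if $N\ne1$, then $K^+=\SL_2(q)$.

In that case $t_i$ acts on $\SL_2(q)$ as conjugation by the matrix $i$, because an automorphism of $S$ has only one lift. The nondegenerate line $\gen{1,i}^\perp$ contains a matrix $g$ of determinant one, and $g$ anticommutes with $i$. Thus $t_igt_i=-g$. On the other hand $gt_ig^{-1}=\alpha_g(t_i)=t_i$, a contradiction.
\end{proof}

\begin{proposition}\label{plus}
The geometry $\G$ is simply connected if $q\ge11$. It is also simply connected if $q\in\{5,7,9\}$, $\varepsilon=-1$ and $C\not\subseteq S$.
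\end{proposition}

\begin{proof}
We construct $Y$ as in Lemma \ref{clique}. For $q=5$, the set $C$ consists of the transpositions of $G=S_5$, and the lines are the triples in a subgroup $S_3$. Take $Y=\{(12),(13),(14),(15)\}$.

Let $q\ge7$, so that $m\ge4$. Scale the form on $\Pi$ so that $C$ consists of unit points, and let $(3,\eta)$ be its class. On a line $l\subset\Pi$ of $\G$ choose unit vectors $u_0,u_1$ differing by a generator of $\SO(l)$, and put $c=(u_0,u_1)\neq0,\pm1$. The product of these two involutions has order $m$. By Lemma \ref{iso} there is an $\eta$-admissible $y$. By Witt's theorem there is a unit vector $u\in\Pi\setminus l$ with $(u,u_0)=c$ and $(u,u_1)=y$. Take $Y=\{u_0,u_1,u\}$.

By Dickson's theorem \cite[II.8.27]{Hup}, a subgroup of $G$ not containing $S$ lies in a Borel subgroup, in the normalizer of a torus or in a subfield group $\PGL_2(q_0)$, or else it is $A_4$, $S_4$ or $A_5$. Consider $\gen Y$. A Borel subgroup has no dihedral subgroup of order $2m$. The normalizer of the torus containing $u_0u_1$ is the stabilizer of $l$. It does not contain $u$, which is neither on $l$ nor its pole. The $p'$-elements of a proper subfield group have order at most $\sqrt q+1<m$.

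The last three groups require $m\le5$, hence $q\le11$. For $q=7$ all subgroups $S_4$ lie in $S$, and a subgroup $A_5$ always does. This leaves $q=11$, $\varepsilon=1$, $C\subseteq S$, where $\eta=1$. Here we may take $c=2$ and $y=4$. The involution $u_1u_0u_1$ is given by the unit vector $2cu_1-u_0$, whose inner product with $u$ is $3$. The corresponding matrix product has determinant $1$ and squared trace $3$, hence order $6$ in $S$. So $\gen Y\ne A_5$.
\end{proof}

\subsection{Negative form in dimension four}

Let $q\ge5$ and let $V$ be a negative solid. Suppose that $\G$ contains the unit points, the elliptic lines and a class of planes, and both classes of planes if $q=5$. In this subsection $\Pl(U)$ is the incidence graph of the unit points and elliptic lines in $U$, and $m=(q+1)/2$.

Let $e$ be a singular vector and write $V=E\perp\gen{e,e'}$, with $E$ elliptic, $e'$ singular and $(e,e')=1$. Let $u_i=\rho^iu_0$ be the unit vectors of $E$, where $\rho$ generates $\SO(E)$. The unit points of the \emph{tangent plane} $e^\perp$ are the points $u_i+xe$, $x\in\F_q$. We call $i \bmod m$ the \emph{direction} of such a point. Two of them are collinear if and only if their directions differ. As $m\ge3$, the graph $\Pl(e^\perp)$ is connected and its cycles decompose into triangles.

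Triangles in tangent planes are also the crucial case in \cite{GVM} and \cite{HR}. The double cover used in the next proof is the one attached to the Paley two-graph, see \cite{Tay}.

\begin{lemma}\label{nerve}
If all triangles in the graphs $\Pl(e^\perp)$ are null in $\G$, then $\G$ is simply connected.
\end{lemma}

\begin{proof}
By Proposition \ref{conn} and Lemma \ref{add}, adding the planes first, $\pi_1(\Pl(V))\to\pi_1(\G)$ is onto. It factors through $\pi_1(X)$, where $X$ is the flag complex of unit points, elliptic lines and tangent planes. We show that $|\pi_1(X)|\le2$ and that some cycle in a plane of $\G$ is not null in $X$. This proves the lemma.

The cones over the graphs $\Pl(e^\perp)$ cover $X$. Two of them meet in a line with its points, and three or more meet in at most one point. By the nerve theorem \cite[10.6]{Bj}, $X$ is homotopy equivalent to the nerve of this cover. Its vertices are the singular points, and all pairs are edges. For singular vectors put $\sigma(e,f)=-\chi(2(e,f))$. Three singular points $e,f,g$ have Gram determinant $2(e,f)(f,g)(g,e)$, and they form a face if and only if this is a nonsquare, that is,
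\begin{equation}\label{face}
\sigma(e,f)\sigma(f,g)\sigma(g,e)=1.
\end{equation}

The singular points other than $e$ are $f_x=e'+x-\frac12Q(x)e$, $x\in E$. We have $\sigma_{xy}:=\sigma(f_x,f_y)=-\chi(-Q(x-y))$, and $\sigma(e,f_x)$ is constant. Each value of $\sigma_{xy}$ occurs for $m$ parallel classes of lines $xy$ of the affine plane $E$. The cycles $g_{xy}=(e,f_x,f_y,e)$ generate the fundamental group. By (\ref{face}), $g_{xy}=1$ if $\sigma_{xy}=1$, and $g_{xy}=g_{xz}$ if $\sigma_{xy}=\sigma_{xz}=-1$ and $\sigma_{yz}=1$.

Take two lines through $x$ on which $\sigma=-1$. Each point $y\ne x$ of the first has $\sigma_{yz}=1$ for $m$ of the $q-1$ points $z\ne x$ of the second. Since $2m>q-1$, all $g_{xy}$ with $\sigma_{xy}=-1$ equal one element $g_x$. Moreover $g_y=g_x^{-1}$ whenever $\sigma_{xy}=-1$. Three points on such a line give $g_x=g_x^{-1}$, and then all $g_x$ coincide. So $|\pi_1(X)|\le2$.

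An \emph{orientation} of a vertex $U$ of $X$ is a choice of one nonzero vector, up to square factors, on each singular point of $U^\perp$, with $\sigma=1$ on all pairs. By (\ref{face}) there are exactly two. Restriction of orientations defines a double cover of $X$, on which the isometries of $V$ act.

Suppose this cover is trivial over the connected graph $\Pl(\Pi)$, for a plane $\Pi$ of $\G$. Then $\SO(\Pi)\cong\PGL_2(q)$ permutes the two sheets, and all elements of nonsquare spinor norm act in the same way. Products $r_xr_{x'}$ of reflections in points of $\Pi$ of different classes are such elements. If $x,x'$ lie on an elliptic line $l$, the product fixes $l^\perp$ pointwise, so it fixes the sheets. Now take $x,x'\in\Pi\cap v^\perp$ for a unit point $v$ of $\Pi$. For singular $f\in v^\perp$ with $(f,x)\ne0$ we compute $\sigma(f,r_xf)=-\chi(-Q(x))$. So exactly one of $r_x,r_{x'}$ exchanges the orientations of $v$, and their product exchanges the sheets. This contradiction finishes the proof.
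\end{proof}

Call a triple of distinct directions \emph{null} if all triangles in $\Pl(e^\perp)$ with these directions are null in $\G$.

\begin{lemma}\label{consec}
If all triples $\{i-1,i,i+1\}$ are null, then all triples are null.
\end{lemma}

\begin{proof}
The triple $\{i,j,k\}$ is null if and only if the paths $(A,v,B)$ and $(A,v',B)$ are homotopic for all $A,B$ of direction $i$, all $v$ of direction $j$ and all $v'$ of direction $k$. For the ``if'' part take $A$ on the line $vv'$. Hence, if $\{i,j,k\}$ and $\{i,j,k'\}$ are null and $k\neq k'$, then so is $\{i,k,k'\}$.

Suppose all triples in $\{0,\ldots,k\}$ are null, where $2\le k<m-1$. From $\{k,k-1,i\}$ and $\{k,k-1,k+1\}$ we get $\{i,k,k+1\}$. From two triples of the latter kind we get $\{i,i',k+1\}$. Induction applies.
\end{proof}

The use of the isometries that rescale $e$ in the next proof is inspired by \cite[Lemma 4.20]{GVM}.

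\begin{proposition}\label{minus}
The geometry $\G$ is simply connected in each of the following cases:
\begin{enumerate}
\item $q\ge11$;
\item $q\in\{7,9\}$ and dimension three is full;
\item $q=5$, dimension three is full, and so is dimension one or two.
\end{enumerate}
\end{proposition}

\begin{proof}
Let first $q\ge7$. Put $c=(u_0,u_1)$, so that $c\ne0$, $\chi(c^2-1)=-1$ and $u_{-1}+u_1=2cu_0$. The line through $v_a=u_{-1}+ae$ and $v'_b=u_1+be$ contains $w=u_0+he$, where $h=(a+b)/2c$. Let $\gamma(s)$ be the path $(v_a,w+se,v'_b)$.

By Witt's theorem all triples $(v_a,v'_b,se)$ with $s\ne0$ are isometric, also for varying $u_0$ and $e$. So if $\gamma(s)\simeq\gamma(0)$ for one $s\ne0$, we are done by Lemmas \ref{nerve} and \ref{consec}. Assume this is not so. For the same reason,
\[ \Lambda=\{\lambda\in\F_q^*:\gamma(\lambda s)\simeq\gamma(s)\} \]
does not depend on $a$, $b$ or $s\ne0$. Hence it is a subgroup of $\F_q^*$.

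\emph{The group $\Lambda$ is small.} Put $A=u_0$ and $B=u_0+e$. The paths $(A,v_a,B)$ and $(A,v'_b,B)$ are homotopic if and only if $\gamma(-h)\simeq\gamma(1-h)$, that is, if and only if $(a+b)/2c$ lies in
\[ R=\{h\ne0,1:(h-1)/h\in\Lambda\}. \]
If this holds for $(a,b)$, $(a',b)$ and $(a',b')$, it holds for $(a,b')$. So $R$ is closed under $h_1-h_2+h_3$, and it is empty or a coset of an additive subgroup. As $|\Lambda|=|R|+1$, either $|\Lambda|\le2$ or $|\Lambda|=p^k+1$ with $k\ge1$. In the second case $q$ is a power of $p^{2k}$, because $p$ has order $2k$ modulo $p^k+1$. Thus
\begin{equation}\label{small}
|\Lambda|\le2,\quad\text{or $q$ is a square and } |\Lambda|=p^k+1\le\sqrt q+1.
\end{equation}

\emph{The group $\Lambda$ is large.} Write $\gen{v_a,v'_b}^\perp=\gen{e,f}$, with $f$ singular and $(e,f)=1$. Let $(3,\eta)\in\T$ and let $y$ be $\eta$-admissible. The unit vectors $w+(y-1)e$ and $w+f$ have product $y$, and each has product $c$ with $v_a$ and with $v'_b$. With either of $v_a,v'_b$ they therefore form a triangle in a plane of $\G$. Hence $\gamma(y-1)\simeq(v_a,w+f,v'_b)$, independently of $y$. Let $Z$ be the union of the sets $Z_\eta$ with $(3,\eta)\in\T$. By Lemma \ref{iso},
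\begin{equation}\label{large}
Z+\kappa\ \text{ lies in a single coset of }\Lambda.
\end{equation}

Suppose $|\Lambda|\le2$. Then $Z=\{z_1,z_2\}$ has exactly two elements, and $z_1+\kappa=-(z_2+\kappa)$. So $1-(z_1+z_2)/2=1+\kappa=c^{-2}$ is a square. The possibilities are
\[
\begin{array}{c|cccc}
q&7&11&11&13\\
Z&\{2,4\}&\{4,5\}&\{3,9\}&\{4,10\}\\
1-(z_1+z_2)/2&5&2&6&7
\end{array}
\]
and each entry of the last row is a nonsquare, a contradiction.

Since $|Z|\ge(q-5)/4$, statements (\ref{small}) and (\ref{large}) now leave $q=p^2\in\{9,25\}$ and $|\Lambda|=p+1$. Then the norm to $\F_p$ is constant on $Z+\kappa$.

For $\F_9=\F_3(\iota)$ with $\iota^2=-1$ we have $Z=\{-1,\pm\iota\}$. As $\kappa$ is a nonsquare and $1+\kappa$ is a square, $\kappa=-1\pm\iota$. So $Z+\kappa$ contains $-1$ and $1\pm\iota$, which have different norms.

For $q=25$, a set of constant norm has at most two points on any affine $\F_5$-line. But $Z_1$ contains $2,3,4$. Moreover, if $\zeta\notin\F_5$ is a square, the elements $t\zeta-1$, $t\in\F_5$, represent all cosets of $\F_5^*$ except that of $\zeta$. Three of them are nonsquares, so $Z_{-1}$ has three points on $\F_5\zeta$. These contradictions settle the first two cases.

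Finally let $q=5$. A noncollinear triangle in $\Pl(e^\perp)$ consists of unit vectors $v_1,v_2,v_3$ with mutual products $2$, whose sum is a nonzero multiple of $e$. If $x_1+x_2+x_3\ne0$, there is a vector $d$ with $(d,v_i)=x_i$, and by adding multiples of $e$ we can prescribe $Q(d)$. If dimension one is full, take $(x_i)=(1,1,1)$ and $Q(d)=3$. Then the lines $dv_i$ are elliptic. If dimension two is full, take $(x_i)=(2,0,0)$ and $Q(d)=1$. Then these lines are nondegenerate. In both cases the planes $\gen{d,v_i,v_j}$ have determinant $2$ or $3$. So the triangle is null, and Lemma \ref{nerve} applies.
\end{proof}

\begin{theorem}\label{dim4}
Let $n=4$ and let $\G$ have rank three. Then $\G$ is simply connected if $q\ge11$. The same holds for $q\ge5$ if $\G$ contains the elliptic lines, dimension three is full, and so is dimension one or two.
\end{theorem}

\begin{proof}
Let $V$ be negative. The polarity exchanges elliptic and hyperbolic lines, and scaling exchanges the classes of points. So Proposition \ref{minus} applies. If $V$ is positive, $\G$ contains a geometry as in Proposition \ref{plus}. Add the remaining classes, planes first. The links are connected by Proposition \ref{conn}, so Lemma \ref{add} applies.
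\end{proof}

\section{Geometries in higher dimension}\label{higher}

\subsection{Arbitrary classes}

\begin{lemma}\label{block}
Let $q\ge5$. If $\T$ has a class of dimension $i$ and the dimensions $i+1$, $i+2$ are full, then $\G$ is simply connected.
\end{lemma}

\begin{proof}
For $n=4$ this is Theorem \ref{dim4}. Let $n\ge5$ and use induction. First add the missing classes of dimension other than $i$. Each link has a factor satisfying the hypothesis. Then add the class possibly missing in dimension $i$. Its link has rank $n-2\ge3$, and all dimensions of both factors are full, so it is simply connected as well. Now apply Lemmas \ref{add} and \ref{full}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sharpness is shown in the appendix. We use Lemma \ref{add} and Proposition \ref{conn} throughout.

Let $q\ge11$. We use induction on $n$, starting from Theorem \ref{dim4}. For $n\ge5$, add one class in each missing dimension, and then the remaining classes. Every link has rank at least three. It is a single geometry in a smaller space, or the join of a connected and a nonempty complex, so it is simply connected. We conclude by Lemma \ref{full}.

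Let $q\in\{7,9\}$ and let the rank be at least four. A link in an inner dimension has two nonempty factors, one of rank at least two, so it is simply connected. Fill the inner dimensions and apply Lemma \ref{block}.

For $q=5$ we have $n\ge6$, and the same argument works if we avoid exceptional factors. Fill first the inner dimensions other than $3$ and $n-3$. Afterwards dimension $2$ is full if dimension $1$ occurs, and dimension $n-2$ is full if dimension $n-1$ occurs. So no exceptional factor arises in the dimensions $3$ and $n-3$ either.

Let $q=3$, let the rank be at least seven, and let $j$ be the fourth smallest dimension in $\T$. A link in an inner dimension other than $j$ has two nonempty factors, one of rank at least four. So these dimensions can be filled. Then the lower factor of a link in dimension $j$ is connected by Lemma \ref{full}, so $j$ can be filled too. Now at least five consecutive dimensions are full, and Lemma \ref{full} applies.
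\end{proof}

\subsection{Elliptic geometries}

\begin{proof}[Proof of Theorem \ref{ell}]
The exceptions are treated in Examples \ref{euler} and \ref{cut}. For $n=4$ and $q\ge5$ use Theorem \ref{dim4}.

Let $n\ge5$. The link of a nondegenerate plane $\Pi$ is the join of $\E(\Pi)$ and a nonempty complex, so we may assume that dimension three is full. By Lemmas \ref{pl} and \ref{E} it suffices to show that the cycles of $\E(U)$ are null for each negative solid $U$. This is clear if $U\in\G$, and for $q\ge5$ it follows from Theorem \ref{dim4} applied to $U$.

There remains $q=3$, $n\ge6$. Attach a cone to $\E(U)$ over each tangent plane of $U$, as in Lemma \ref{nerve}. Now every triple of singular points is a face of the nerve, so the resulting complex is simply connected. Hence it suffices to treat triangles spanning a tangent plane of $U$.

Such a plane has four directions, two for each class of points. After scaling, the triangle is $x,a,a'$ with $Q(x)=1$ and $Q(a)=Q(a')=-1$. Over $\F_3$, two points of the same class are collinear if and only if they are orthogonal. So $a\perp a'$. The lines $xa$ and $xa'$ have the form $l=\gen{x,y}$ and $l'=\gen{x,y+e}$, with $y\perp x$ a unit vector and $e$ spanning the radical of the plane.

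As $n\ge6$, there is $s\perp\gen{x,y,e}$ with $Q(s)=-1$. For an elliptic line $k\subseteq s^\perp$ through $x$, let $\delta(k)$ be the path $(x,b,s)$, where $b\in k$ and $Q(b)=-1$. The two choices of the point $b$ span a nondegenerate plane with $s$, so they give homotopic paths. The plane $\gen{a,a',s}$ is nondegenerate too. Thus we must show $\delta(l)\simeq\delta(l')$.

We have $\delta(k)\simeq\delta(k')$ whenever some elliptic line $h$ through $s$ is orthogonal to $k+k'$. Indeed, $k+h$ and $k'+h$ are positive solids, so both paths are homotopic to $(x,z,s)$ for a unit point $z$ of $h$.

The space $\gen{x,y,e,s}^\perp$ has dimension at least two and radical $\gen e$, so it contains a nonsingular vector $w$. If $Q(w)=-1$, take $h=\gen{s,w}$. If $Q(w)=1$, put $k=\gen{x,w}$. The solids $\gen{l,k,s}$ and $\gen{l',k,s}$ are nondegenerate, so each is orthogonal to a vector of norm $-1$. Joining these vectors to $s$ gives lines $h$ that show $\delta(l)\simeq\delta(k)\simeq\delta(l')$.
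\end{proof}

\subsection{Amalgams}

Following \cite{GVM}, a \emph{hall} for $\G(V,\T)$ is here a set $W$ with one subspace from each class in $\T$, such that members of different dimensions are incident. The stabilizer of a flag $F\subseteq W$ of corank $k$ is a \emph{parabolic of rank $k$}.

\begin{corollary}\label{amalgam}
Let $W$ be a hall for a geometry $\G(V,\T)$ of rank at least $r(q)$. Then $\SO(V)$ is the universal completion of the amalgam of its parabolics of rank less than $r(q)$ with respect to $W$. In particular, for $q\ge11$ the parabolics of rank at most two suffice.
\end{corollary}

\begin{proof}
By Witt's theorem every flag of the geometry is $\SO(V)$-conjugate to exactly one flag in $W$. In this situation Tits' lemma in the form \cite[Theorem 3.3]{GVM} gives the claim, provided that all residues of rank at least $r(q)$ are simply connected. (The kernel of the action is central and lies in every parabolic.) Such a residue is a join of orthogonal geometries. With one nonempty factor, use Theorem \ref{main}. With three or more, the join is simply connected. With two, one factor has rank at least $r(q)/2$ and is connected by Proposition \ref{conn}.
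\end{proof}

\section{Appendix: Geometries that are not simply connected}

All geometries below are connected by Proposition \ref{conn} or by Lemmas \ref{pl} and \ref{E}. For $q\ge11$ the geometry $\G[1,1,1]$ is a finite graph with all degrees at least two, so it is not simply connected. The next four examples complete the proof of sharpness in Theorem \ref{main}.

\begin{example}[Rank three over $\F_9$]
In the model of Section \ref{pos}, the points of $\G[1,1,1,1]$ are the elements of $S=A_6$. The lines are the left cosets of the cyclic subgroups of order four, and the planes have point sets $gC$, with $C$ the set of involutions. The elements of the perfect group $3{\cdot}A_6$ and the cosets of its cyclic subgroups of order four form a connected triple cover of the point-line graph.

Each $i\in C$ lifts to a unique involution $\hat\imath$. If $ij$ has order dividing four, then so has $\hat\imath\hat\jmath$, because $\hat\imath$ inverts this element and centralizes the center. So $gi\mapsto\hat g\hat\imath$ defines a section over the plane $gC$. By Lemma \ref{pl} the fundamental group maps onto $\mathbb Z/3$.
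\end{example}

\begin{example}[Rank three over $\F_7$]
In $\G[1,-1,1,-1]$, collinear unit vectors have product $\pm3$. Three pairwise collinear ones have Gram determinant $0$ or $4$, whereas the planes have nonsquare determinant. So the residue of a plane has girth at least eight. The residue of a point is isomorphic to it.

Realize each chamber as a Euclidean triangle with angle $\pi/2$ at the line and $\pi/4$ at the other vertices. All circuits in vertex links have length at least $2\pi$. Hence the complex is nonpositively curved and its universal cover is contractible \cite[II.4, II.5]{BH}. Each edge lies in three triangles, so the Euler characteristic equals the number of vertices. The complex is therefore not contractible, and so it is not simply connected.
\end{example}

In the next two examples each line has exactly two unit points, and these are orthogonal. So $\Pl(V)$ is a subdivision of the orthogonality graph $\Omega$ on the unit points. Each element of the geometry lies in $z^\perp$ for a unit point $z$. If all $\Pl(U)$ are connected, Lemma \ref{pl} therefore shows that $\pi_1(\G)$ maps onto the fundamental group of the clique complex of $\Omega$.

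\begin{example}[Rank four over $\F_5$]
For $\G[1,1,2,1,1]$ the graphs $\Pl(U)$ are connected by Proposition \ref{conn}. Fix a singular vector $a$. For a unit point $x$ put $h(x)=\chi((a,x))\in\{0,\pm1\}$, which is $(a,x)^2$ modulo $5$. Define an integral cochain on $\Omega$ by
\[ \omega(x,y)=\begin{cases}\frac12\,(h(x)-h(y))&\text{if $h(x)h(y)\ne0$ and $a\notin\gen{x,y}$,}\\ 0&\text{otherwise.}\end{cases} \]

Let $x,y,z$ be a triangle of $\Omega$. The line $\gen{x,y,z}^\perp$ is elliptic, so $a\in\gen{x,y,z}$ if and only if $h(x)+h(y)+h(z)=0$. If none of the three values is zero, then $a\notin\gen{x,y,z}$ and $\omega$ sums to zero around the triangle. If $h(z)=0$, then $\omega$ vanishes on all three edges, because $h(x)=-h(y)$ forces $a\in\gen{x,y}$. So $\omega$ is a cocycle.

Take orthogonal unit vectors $x,y$ and singular vectors $f,f'\in\gen{x,y}^\perp$ with $(f,f')=1$. For $a=x+2y+f'$, the cocycle has sum $1$ around the quadrangle $x,\,y,\,x-f,\,y-2f$. So the fundamental group maps onto $\mathbb Z$.
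\end{example}

\begin{example}[Rank six over $\F_3$]
Consider $\G[1,1,1,-1,1,1,1]$. In an element of dimension at most three the unit points are pairwise orthogonal. Let $U$ be $V$ or an element of dimension at least four. Two nonorthogonal unit points of $U$ can be written as $x$, $x+e$ with $e\perp x$ singular. The space $(U\cap\gen{x,e}^\perp)/\gen e$ is nonzero and has determinant $1$, so the two points have a common neighbor in $U$. Thus all $\Pl(U)$ are connected.

Here $\Omega$ is the strongly regular graph with parameters $(378,117,36,36)$. It has a connected triple cover with intersection array $\{117,80,24,1;1,12,80,117\}$, the Norton--Smith graph (\cite{Nor}, \cite[Section 13.2]{BCN}). Each edge of the cover lies in $117-80-1=36$ triangles, so all triangles of $\Omega$ lift. Hence the geometry is not simply connected.
\end{example}

The last two examples give the exceptions in Theorem \ref{ell} and the remaining value $q=5$ of \cite{HR}.

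\begin{example}[Negative Euler characteristic]\label{euler}
A finite simply connected $2$-complex has positive Euler characteristic. For $n=4$, counting gives the following.
\begin{center}\small
\begin{tabular}{l|cccccc}
&points&lines&planes&edges&triangles&Euler char.\\ \hline
$q=3$, elliptic, $V$ positive&24&18&24&360&288&$-6$\\
$q=3$, elliptic, $V$ negative&30&45&30&540&360&$-75$\\
$q=5$, $\G[1,1,1,1]$&60&450&60&2700&1800&$-330$
\end{tabular}
\end{center}
\end{example}

\begin{example}[A disconnected residue]\label{cut}
Let $q=3$, $n=5$, and let $\G$ be elliptic without negative solids. After scaling, $V$ has an orthonormal basis $b_1,\ldots,b_5$. Put $x=b_1$. The twelve unit points of $x^\perp$ fall into three orthogonal bases, and points from different bases span degenerate lines. For each element $U$ of the residue of $x$, the unit points of $U\cap x^\perp$ form a nonempty subset of one of these bases. So the residue is disconnected, and the lines joining $x$ to $y=b_2$ and to $y'=b_2+b_3+b_4+b_5$ lie in different components. The triangle $x,\,x+y,\,x-y'$ passes through $x$ just once, along these two lines. Hence it has infinite order in $H_1(\G)$.
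\end{example}

\end{document}
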